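\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mat}[1]{\operatorname{M}_{#1}(\C)}
\newcommand{\herm}[1]{\operatorname{H}_{#1}(\C)}
\newcommand{\allh}{\mathbb{H}^d}
\newcommand{\alld}{\mathbb{D}^d}
\newcommand{\px}{\C\langle\boldsymbol{x}\rangle}
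\newcommand{\tp}{^{\mathrm t}}
\newcommand{\bqed}{\hfill$\blacksquare$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exact test sizes for noncommutative stability]{Noncommutative stability: exact test sizes and minimal determinantal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear matrix pencil or a noncommutative polynomial is called stable if it has full rank at every tuple of matrices with positive definite imaginary parts. Vol\v{c}i\v{c} characterized stable pencils by a block triangular form, and bounded the size of the matrices needed to test stability. We extend his theorem to all open matrix convex sets, and we find the exact test size in terms of the ranks $m_1\ge\dots\ge m_d$ of the coefficients of the variables. For square pencils it is $\min\{\lfloor(m_1^2+\dots+m_d^2)^{1/2}\rfloor,\,m_2^2+\dots+m_d^2\}$. We also show that a polynomial of degree $k$ is stable if and only if it is stable on $k\times k$ matrices, if and only if it has a $k\times k$ purely stable determinantal representation with a diagonal linear part. The test size $k$ is optimal for every $k\ne3$.
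\end{abstract}

\maketitle

\section{Introduction}

A complex polynomial in $d$ commuting variables is stable if it has no zeros in the product of $d$ upper half-planes. The basic examples are determinants of pencils with positive semidefinite coefficients \cite{BB}. They account for all real stable polynomials in two variables \cite{HV,BB}, but not in general \cite{Bra}. Vol\v{c}i\v{c} showed that this gap disappears when the variables range over matrices. By the main theorem of \cite{Vol}, a $\de\times\ve$ pencil has full rank on all tuples with positive definite imaginary parts precisely when it can be brought to a block triangular form with diagonal blocks
\begin{equation}\label{e:pure}
H+iP_0+P_1x_1+\dots+P_dx_d,\qquad H=H^*,\quad P_j\succeq0,\quad \ker H\cap\bigcap_j\ker P_j=\{0\},
\end{equation}
and it is enough to test tuples of size $\min\{\de,\ve\}$ \cite[Theorem 2.10]{Vol}. Pencils \eqref{e:pure} are called purely stable. As a consequence, every stable noncommutative polynomial has a purely stable determinantal representation \cite[Theorem 3.7]{Vol}.

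Later work treated other domains. Helton, Klep, McCullough and Vol\v{c}i\v{c} \cite{HKMV} gave a recursive certificate for full rank on the interior of a free spectrahedron, also for pencils involving adjoints. Shalit and Shamovich \cite{SS} characterized the monic pencils that are invertible on the unit ball of an operator space; see \cite{ST,JRR} for applications to polynomials. The question of test sizes has an older history in robust control. There, scalars suffice exactly under the condition $2S+F\le3$ of Doyle and Packard \cite{Doy,PD}, while large enough matrices always suffice \cite{BFKT,BGtH}; see Section \ref{s:app}. This paper determines what happens between these extremes, and describes all stable polynomials explicitly.

\subsection*{Main results}

Let $\allh$ be the set of $d$-tuples of square matrices with positive definite imaginary parts, and let $\alld$ be the set of $d$-tuples of strict contractions. Both are open matrix convex sets. Given such a set $\cK$, we call a square pencil $L$ \emph{purely $\cK$-stable} if $\imag L(X)\succeq0$ on $\cK$ and the coefficients of $L$ have no common kernel. For $\cK=\allh$ these are the pencils \eqref{e:pure}. We first show that the main theorem of \cite{Vol} needs no further property of the domain.

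\begin{thmA}\label{t:A}
Let $\cK$ be an open matrix convex set and $\de\ge\ve$. A $\de\times\ve$ pencil $L$ has full rank on $\cK$ if and only if it has full rank on the tuples of size $\ve$ in $\cK$, if and only if there are $D\in\C^{\ve\times\de}$ and $E\in\GL_\ve(\C)$ such that $DLE$ is block lower triangular with purely $\cK$-stable diagonal blocks.
\end{thmA}

This is Theorem \ref{t:struct}. The \emph{test size} on $\cK$ of a class of pencils or polynomials is the least $n\ge1$ such that, for every member of the class, full rank on the tuples of size $n$ in $\cK$ implies full rank on all of $\cK$. Our principal result on pencils computes this number exactly.

\begin{thmA}\label{t:B}
Let $d\ge2$ and $m_1\ge\dots\ge m_d\ge1$. Consider pencils $A_0+\sum_jA_jx_j$ of any size with $\rk A_j\le m_j$ for $j\ge1$. On both $\allh$ and $\alld$, the test size of the non-square ones is
$$N_1(m)=\Big\lfloor\sqrt{m_1^2+\dots+m_d^2}\Big\rfloor,$$
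and the test size of the square ones is
$$N_0(m)=\min\big\{N_1(m),\ m_2^2+\dots+m_d^2\big\}.$$
\end{thmA}

The proof is completed in Theorem \ref{t:size}. The upper bound $N_1(m)$ comes from the rank reduction of Barvinok and Pataki \cite{Bar,Pat}, which Troeng \cite{Tro} applied to scalar tests. Most of the work lies in attaining the bounds for every $m$. On $\alld$ we also get the exact test size when the size of the pencil is prescribed (Corollary \ref{c:schur}).

For a polynomial of degree $k$, the test size that follows from \cite{Vol} is the size of a minimal realization, which can grow exponentially with $k$. The correct size does not depend on the number of variables.

\begin{thmA}\label{t:C}
For a noncommutative polynomial $f$ of degree $k\ge1$, the following are equivalent:
\begin{enumerate}
\item $f$ is invertible on $\allh$;
\item $f$ is invertible on the tuples of size $k$ in $\allh$;
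\item there are $c\ne0$, a matrix $M\in\mat{k}$ with $\imag M\succeq0$, and convex combinations $\ell_1,\dots,\ell_k$ of the variables such that, for all $n$ and all $X\in\mat{n}^d$,
$$\det f(X)=c^n\det\big(M\otimes I+\diag(\ell_1(X),\dots,\ell_k(X))\big).$$
\end{enumerate}
No pencil of size less than $k$ represents $\det f$ in this way. If $d\ge2$ and $k\neq3$, then the size $k$ in {\rm(2)} cannot be lowered.
\end{thmA}

See Theorem \ref{t:poly}, which also produces all stable polynomials by a recursion, and Corollary \ref{c:sharp}. For two commuting variables, representations whose size equals the degree appear in \cite{Kne}. Corollary \ref{c:sharp} further shows that the bound $\min\{\de,\ve\}$ of \cite{Vol} is optimal as a function of $\de$ and $\ve$ alone, except possibly for $\de=\ve\in\{2,3\}$. These two cases and the degree $k=3$ are not decided here.

\section{Stable pencils}

This section contains the proofs of Theorems \ref{t:A} and \ref{t:B}. We begin with the structure theorem, then bound the test size from above, and finally construct pencils attaining the bounds.

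\subsection{Notation}

Let $\px$ be the free algebra on $x_1,\dots,x_d$. We write $\herm{n}$ for the hermitian $n\times n$ matrices, $\real X=\frac12(X+X^*)$ and $\imag X=\frac1{2i}(X-X^*)$. A {\bf pencil} of size $\de\times\ve$ and its value at $X\in\mat{n}^d$ are
$$L=A_0+\sum_{j=1}^dA_jx_j,\qquad L(X)=A_0\otimes I+\sum_{j=1}^dA_j\otimes X_j,\qquad A_j\in\C^{\de\times\ve}.$$
A nonempty set $\cK=\bigcup_n\cK(n)$ with $\cK(n)\subseteq\mat{n}^d$ is {\bf matrix convex} if it is closed under direct sums and under compressions $X\mapsto W^*XW$ by isometries $W$. It is {\bf open} if every $\cK(n)$ is open. We say that $L$ is {\bf $\cK$-stable} if $L(X)$ has full rank for all $X\in\cK$, and {\bf stable} if this holds for $\cK=\allh$. Transposition preserves matrix convexity and $L(X)\tp=L\tp(X\tp)$, so we always assume $\de\ge\ve$.

A {\bf witness} of size $n$ for $L$ in $\cK$ is a pair $X\in\cK(n)$, $V\in\C^{\ve\times n}\setminus\{0\}$ with
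$$A_0V+\sum_{j>0}A_jVX_j=0.$$
This equation says that $V$, viewed in $\C^\ve\otimes\C^n$, lies in $\ker L(X\tp)$. We use witnesses only in $\allh$, $\alld$ and the closure $\overline{\alld}$, which are invariant under transposition.

\subsection{Matrix convex sets}

The induction below is that of \cite[Theorem 2.10]{Vol}. The Gelfand--Naimark--Segal construction used there is replaced by a direct separation argument in the spirit of \cite{EW}.

\begin{lem}\label{l:comp}
Let $\cK$ be matrix convex, $X\in\cK(n)$ and $0\ne v\in\C^\ve\otimes\C^n$. Let $F\subseteq\C^n$ be the smallest subspace with $v\in\C^\ve\otimes F$, so that $\dim F\le\ve$. If $\langle(DL)(X)v,v\rangle=0$ for all $D\in\C^{\ve\times\de}$, then for every $n'\ge\dim F$ the pencil $L$ is rank deficient at a point of $\cK(n')$.
\end{lem}

\begin{proof}
The vectors $(D^*\otimes I)v$ fill $\C^\de\otimes F$, so $L(X)v$ is orthogonal to this space. Thus $L(X')v=0$ for the compression $X'$ of $X$ to $F$. Larger sizes are reached by direct sums with points of $\cK(1)$.
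\end{proof}

In particular, if $(X,V)$ is a witness of the least possible size, then $V$ is injective.

\begin{lem}\label{l:ker}
Let $\cK$ be open and matrix convex, and let $L$ be a square pencil with $\imag L\succeq0$ on $\cK$. Put $\cN=\bigcap_{j\ge0}(\ker A_j\cap\ker A_j^*)$. Then $\ker L(X)=\cN\otimes\C^n$ for all $X\in\cK(n)$. In particular, purely $\cK$-stable pencils are $\cK$-stable.
\end{lem}

\begin{proof}
Let $L(X)v=0$. The affine function $Y\mapsto\langle\imag L(Y)v,v\rangle$ is nonnegative on the open set $\cK(n)$ and vanishes at $X$, so it is zero. By semidefiniteness, $\imag L(Y)v=0$ for all $Y\in\cK(n)$, and hence for all $Y\in\mat{n}^d$. Scalar tuples $Y$ show that $v$ is annihilated by $\imag A_0\otimes I$, and by $A_j\otimes I$ and $A_j^*\otimes I$ for $j>0$. Now $L(X)v=0$ gives $(A_0\otimes I)v=0$, so $v\in\cN\otimes\C^n$. The other inclusion is clear.
\end{proof}

\begin{thm}\label{t:struct}
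Let $\cK$ be open and matrix convex. For a $\de\times\ve$ pencil $L$ the following are equivalent:
\begin{enumerate}
\item $L$ is $\cK$-stable;
\item there are $D\in\C^{\ve\times\de}$ and $E\in\GL_\ve(\C)$ such that $DLE$ is block lower triangular with purely $\cK$-stable diagonal blocks;
\item $L$ has full rank on $\cK(\ve)$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{l:comp} gives $(1)\Leftrightarrow(3)$, and Lemma \ref{l:ker} gives $(2)\Rightarrow(1)$. We prove $(1)\Rightarrow(2)$ by induction on $\ve$. Let $\Gamma$ be the set of $\R$-linear functionals on $\C^{\ve\times\de}$ of the form
$$D\mapsto\imag\langle(DL)(X)v,v\rangle,\qquad X\in\cK,\ v\neq0.$$
Direct sums show that $\Gamma$ is convex. If one of these functionals is zero, then $\langle(DL)(X)v,v\rangle=0$ for all $D$, as one sees by replacing $D$ with $iD$. So $0\notin\Gamma$ by Lemma \ref{l:comp}. Separating $0$ from $\Gamma$ within the span of $\Gamma$, we find $D$ at which all elements of $\Gamma$ are nonnegative and some element is positive. Thus
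\begin{equation}\label{e:cert}
DL\ne0\qquad\text{and}\qquad\imag(DL)\succeq0\ \text{ on }\cK.
\end{equation}
Let $\cN\ne\C^\ve$ be the subspace that Lemma \ref{l:ker} attaches to $DL$, and let $Q=(Q_1\ \ Q_0)$ be unitary with $\ran Q_0=\cN$. Then $Q_1^*DLQ=(L_1\ \ 0)$, where $L_1$ is purely $\cK$-stable. If $\cN=\{0\}$, we are done. Otherwise the induction hypothesis provides $D_0,E_0$ for the $\cK$-stable pencil $LQ_0$, and
$$\begin{pmatrix}Q_1^*D\\D_0\end{pmatrix}LQ(I\oplus E_0)=\begin{pmatrix}L_1&0\\\star&D_0LQ_0E_0\end{pmatrix}$$
has the required form.
\end{proof}

\begin{rem}
The equivalence of (1) and (3) does not use openness, but (2) can fail without it. Let $C\subset\C^2=\R^4$ be the cone of lexicographically positive vectors, and let $\cK$ consist of the pairs with joint numerical range in $C$. The column $L=(x_1\ \ x_2)\tp$ is $\cK$-stable. However, every $DL$ has a zero in $C$, because $C\cup(-C)=\C^2\setminus\{0\}$.
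\end{rem}

\subsection{Upper bounds on the test size}

From now on in this section, $d\ge2$ and $m_1\ge\dots\ge m_d\ge1$. A pencil has {\bf type} $m$ if $\rk A_j\le m_j$ for $j\ge1$. Put
$$\phi_r(t)=\min\{t^2,\ r^2-r\}.$$
The sum $\sum_j\phi_r(m_j)$ is the minimum of $|J|(r^2-r)+\sum_{j\notin J}m_j^2$ over all $J\subseteq\{1,\dots,d\}$. If $r\ge2$ and $|J|\ge2$, this expression is at least $r^2$. Hence, for $r\ge2$,
\begin{equation}\label{e:phi}
r\le N_0(m)\iff\sum_j\phi_r(m_j)\ge r^2.
\end{equation}

We will use Douglas' lemma \cite{Dou}: $BB^*\preceq\theta^2CC^*$ if and only if $B=CX$ for some $X$ with $\|X\|\le\theta$. Here is its counterpart for the half-plane.

\begin{lem}\label{l:solve}
Let $F,G$ be matrices of equal size. If $\ran F\subseteq\ran G$ and $\imag(FG^*)$ is positive definite on $\ran G$, then $F=GY$ for some $Y$ with $\imag Y\succ0$.
\end{lem}

\begin{proof}
Let $G^+$ be the Moore--Penrose inverse, $P=G^+G$ and $K=G^+F$. The matrix $Y=K+(I-P)K^*+i(I-P)$ satisfies $GY=F$ and $\imag Y=G^+\imag(FG^*)(G^+)^*+I-P\succ0$.
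\end{proof}

\begin{prop}\label{p:up1}
A pencil of type $m$ with full rank on $\allh(N_1(m))$ is stable.
\end{prop}

\begin{proof}
Suppose that $(X,V)$ is a witness in $\allh$ of the least size $r$, and that $r^2>\sum_jm_j^2$. Put $G_j=A_jV$ and $F_j=G_jX_j$. Some $G_j$ is nonzero, since otherwise a column of $V$ gives a witness of size $1$. For $T\in\herm{r}$ let $\Theta_j(T)=\imag(F_jTG_j^*)$. This is a hermitian matrix with range in $\ran G_j$, so the $\R$-linear map $\Theta_j$ has rank at most $m_j^2$. Also, $\Theta_j(I)=G_j(\imag X_j)G_j^*$ is positive definite on $\ran G_j$.

The maps $\Theta_j$ therefore have a common kernel element $T\neq0$, and $T$ is not scalar. For a suitable real $t$ we get $I+tT=RR^*$ with $0\ne R\in\C^{r\times(r-1)}$. Then $\imag\big((F_jR)(G_jR)^*\big)=\Theta_j(I)$. Since this matrix is positive definite on $\ran G_j$, we have $\ran G_jR=\ran G_j\supseteq\ran F_jR$. Lemma \ref{l:solve} gives $Y\in\allh(r-1)$ with $F_jR=G_jRY_j$. As $V$ is injective, $(Y,VR)$ is a smaller witness, a contradiction.
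\end{proof}

For square pencils the maximum principle gives more.

\begin{prop}\label{p:up0}
A square pencil of type $m$ that is invertible on $\alld(N_0(m))$ is $\alld$-stable.
\end{prop}

\begin{proof}
We may assume that $L=I-\sum_jA_jx_j$. Let $\mu_n$ be the maximal spectral radius of $\sum_jA_j\otimes X_j$ for $X\in\overline{\alld}(n)$. Then $L$ is invertible on $\alld(n)$ if and only if $\mu_n\le1$. The sequence $\mu_n$ is nondecreasing, and it is constant for $n\ge\de$ by Lemma \ref{l:comp}. Let $r$ be least with $\mu_r=\mu_\de$. We must show $r\le N_0(m)$, so let $r\ge2$ and rescale the $A_j$ to have $\mu_r=1$. There is then no witness in $\overline{\alld}$ of size less than $r$.

As in \cite{Doy}, the maximum $\mu_r$ is attained at unitaries. Indeed, let $\theta$ be the maximum over unitary tuples. The inequalities $|\tr(\sum_jA_j\otimes X_j)^p|\le\de r\theta^p$ for $p\ge1$ extend to $\overline{\alld}(r)$ by the maximum principle, and they imply $\mu_r\le\theta$. After a rotation we thus have a witness $(W,V)$ of size $r$ with unitary $W_j$ and injective $V$. Put
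$$C_j=A_jV,\qquad B_j=C_jW_j,\qquad\Psi_j(T)=C_jTC_j^*-B_jTB_j^*\quad\text{for }T\in\herm{r}.$$
If $0\neq T=RR^*$ and $\Psi_j(T)\succeq0$ for all $j$, then $B_jR=C_jRX_j$ for some contractions $X_j$. Since $V=\sum_jB_j$, the pair $(X,VR)$ is then a witness.

The kernel of $\Psi=(\Psi_1,\dots,\Psi_d)$ contains $I$. If it contained a non-scalar matrix, it would contain a nonzero singular $T\succeq0$, which gives a smaller witness. Hence $\rk\Psi=r^2-1$. On the other hand, $\Psi_j(T)$ has range in $\ran A_j$, and $\Psi_j$ vanishes on the hermitian matrices commuting with $W_j$. The latter form a space of dimension at least $r$. Therefore $\rk\Psi_j\le\phi_r(m_j)$. By \eqref{e:phi}, it remains to exclude the case $\sum_j\phi_r(m_j)=r^2-1$.

In that case $\ran\Psi=\bigoplus_j\ran\Psi_j$ and $\rk\Psi_j=\phi_r(m_j)$. Moreover $m_j<r$ for $j\ge2$, because $2(r^2-r)\ge r^2$. For these $j$, the image of $\Psi_j$ thus consists of all hermitian matrices with range in $\ran A_j$. Choose $T$ such that $\Psi_1(T)=0$ and $\Psi_j(T)$ is positive definite on $\ran A_j$ for $j\ge2$. After adding a multiple of $I$ we have $T\succ0$. We obtain $X\in\overline{\alld}(r)$ with $\det L(X)=0$ and $\|X_j\|<1$ for $j\ge2$. For $0<t<1$ the functions
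$$(Y_2,\dots,Y_d)\mapsto\det L(tX_1,tY_2,\dots,tY_d)$$
have no zeros in $\mathbb{D}^{d-1}(r)$, while their limit as $t\to1$ has one. By Hurwitz's theorem the limit is identically zero. Thus $I-A_1\otimes X_1$ is singular, and $A_1$ has spectral radius at least $1$. This gives $\mu_1=1$, contrary to $r\ge2$.
\end{proof}

\subsection{Lower bounds on the test size}

To reverse the preceding proof we need maps $\Psi_j$ whose common kernel is $\R I$, and which satisfy $\sum_j\tr\Psi_j=0$. For $r=2$ the classical counterexamples have this form; see \cite[Section 9]{PD} and \cite{Tro}. For general $r$ and $m$ we use a dimension count, modeled on the usual count for fibers of moment maps \cite{CB}. All dimensions are dimensions of real semialgebraic sets \cite{BCR}.

For $1\le t\le r$, let $\cP_t$ be the manifold of pairs $(G,Y)$, where $G\in\C^{t\times r}$ has rank $t$ and $Y\in\herm{t}$. Let $\cS\subset\herm{r}$ be the space of traceless matrices. The matrices in $\cS$ having $p$ distinct eigenvalues with multiplicities $\lambda_1,\dots,\lambda_p$ form a set of dimension
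$$\omega=r^2-\sum_a\lambda_a^2+p-1.$$

\begin{lem}\label{l:codim}
Let $0\ne Z\in\cS$ have multiplicities $\lambda_1,\dots,\lambda_p$. The set of $(G,Y)$ with $[Z,G^*YG]=0$ has codimension greater than $\phi_r(t)\,\omega/r^2$ in $\cP_t$.
\end{lem}

\begin{proof}
Denote the codimension by $c$. Since $p\ge2$, we have $\lambda_a(r-\lambda_a)\ge r-1$ for all $a$. If $t=r$, then $c=\sum_a\lambda_a(r-\lambda_a)\ge p(r-1)$. Hence $\omega=c+p-1<cr/(r-1)$, as required.

Let $t<r$. The map $(G,Y)\mapsto(\ran G^*,G^*YG)$ is a fiber bundle over the manifold of pairs $(F,R)$, where $F\subset\C^r$ has complex dimension $t$ and $R$ is hermitian with range in $F$. So we may count in this manifold, which has dimension $2t(r-t)+t^2$. A matrix $R$ commuting with $Z$ is a direct sum of blocks of sizes $\lambda_a$. Fix the ranks $s_a$ of these blocks and put $s=\sum_as_a$. Then $R$ varies in dimension $\sum_as_a(2\lambda_a-s_a)$, and $F\supseteq\ran R$ varies in dimension $2(t-s)(r-t)$. With $e_a=\lambda_a+t-r$, the codimension of this stratum is
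$$t^2+\sum_a(s_a^2-2s_ae_a)\ \ge\ t^2-\sum_{e_a>0}e_a^2.$$
From $r-t\ge1$ and $\lambda_a(r-\lambda_a)\ge t$ we get
$$re_a=\lambda_at-(r-\lambda_a)(r-t)\le\lambda_at-t/\lambda_a\le t\sqrt{\lambda_a^2-1}.$$
Therefore $c\ge t^2-\frac{t^2}{r^2}\sum_a(\lambda_a^2-1)=\frac{t^2}{r^2}(\omega+1)$.
\end{proof}

\begin{lem}\label{l:rigid}
Let $r\ge2$, $m_j\le r$ and $\sum_j\phi_r(m_j)\ge r^2$. There are $G_j\in\C^{m_j\times r}$ and $H_j\in\herm{r}$ such that
\begin{enumerate}
\item $\sum_j[H_j,G_j^*G_j]=0$;
\item every $T\in\herm{r}$ with $G_j[T,H_j]G_j^*=0$ for all $j$ is scalar.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cP=\prod_j\cP_{m_j}$. For $(G,Y)\in\cP$ and $H\in\herm{r}^d$ put
$$R_j=G_j^*Y_jG_j,\qquad\Phi(G,Y,H)=i\sum_j[H_j,R_j]\in\cS.$$
The map $\Phi$ is linear in $Y$ and linear in $H$. For hermitian $T$ we have
\begin{equation}\label{e:adj}
\tr(T\Phi)=i\sum_j\tr\big(Y_jG_j[T,H_j]G_j^*\big)=i\sum_j\tr\big(H_j[R_j,T]\big).
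\end{equation}
So (2) says that $\Phi(G,\cdot,H)$ maps onto $\cS$.

Let $\cP^{(s)}\subseteq\cP$ be the set where the matrices in $\cS$ commuting with all $R_j$ form a space of dimension $s$. For a fixed $0\ne Z\in\cS$, the condition that $Z$ commutes with all $R_j$ has codimension greater than $\sum_j\phi_r(m_j)\omega/r^2\ge\omega$ in $\cP$, by Lemma \ref{l:codim}. There are finitely many patterns of multiplicities, so the set of all such triples $(G,Y,Z)$ has dimension less than $\dim\cP$. Projecting it to $\cP$ yields
\begin{equation}\label{e:strata}
\dim\cP^{(s)}+s<\dim\cP\qquad\text{whenever }s\ge1\text{ and }\cP^{(s)}\neq\emptyset.
\end{equation}

Let $\cV$ be the zero set of $\Phi$, and put $e=\dim\cP+dr^2-(r^2-1)$. By \eqref{e:adj}, the map $\Phi(G,Y,\cdot)$ has rank $r^2-1-s$ on $\cP^{(s)}$. So the part of $\cV$ over $\cP^{(0)}$ has dimension $e$, and by \eqref{e:strata} the rest of $\cV$ has smaller dimension. Next let $\rho\le r^2-1$ be the maximal rank of the maps $\Phi(G,\cdot,H)$. It is attained on an open set of pairs $(G,H)$, and the part of $\cV$ over this set has dimension $\dim\cP+dr^2-\rho\ge e$. It follows that $\rho=r^2-1$ and that these two parts of $\cV$ meet. Thus there is $(G,Y,H)\in\cV$ such that both $\Phi(G,Y,\cdot)$ and $\Phi(G,\cdot,H)$ are onto $\cS$.

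It remains to make $Y$ positive. Put $Y_j(t)=(1-t)Y_j+tI$ and $K_t=\Phi(G,Y(t),\cdot)\colon\herm{r}^d\to\cS$. Then
$$H(t)=H-K_t^*(K_tK_t^*)^{-1}K_tH$$
is a rational function of $t\in\R$, regular at $0$, with $H(0)=H$ and $K_tH(t)=0$. Hence $\Phi(G,\cdot,H(t))$ is defined and onto for all but finitely many $t$. Take such a $t$ with $Y_j(t)\succ0$ for all $j$. The matrices $Y_j(t)^{1/2}G_j$ and $H_j(t)$ satisfy (1) and (2).
\end{proof}

\begin{prop}\label{p:low0}
If $2\le r\le N_0(m)$, then some $r\times r$ pencil of type $m$ is invertible on $\alld(r-1)$ but not on $\alld(r)$.
\end{prop}

\begin{proof}
Replacing $m_j$ by $\min\{m_j,r\}$ does not change $\phi_r(m_j)$, so Lemma \ref{l:rigid} applies by \eqref{e:phi}. Put $B_j=G_j(H_j-iI)$ and $C_j=G_j(H_j+iI)$, and let $B,C$ be the block columns with these entries. Then $B_j=C_jW_j$ for unitary $W_j$, and
$$C^*C-B^*B=2i\sum_j[H_j,G_j^*G_j]=0,\qquad C_jTC_j^*-B_jTB_j^*=2i\,G_j[T,H_j]G_j^*.$$
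The pencil $L=B^*B-\sum_jB_j^*C_jx_j$ has type $m$, and $(W,I)$ is a witness for it.

Let $(X,V)$ be any witness in $\overline{\alld}$, and let $K$ be the block column with entries $C_jVX_j$. In the Hilbert--Schmidt inner product, $\langle K,BV\rangle=\|BV\|^2$ and $\|K\|\le\|CV\|=\|BV\|$. Hence $K=BV$. For $T=VV^*$ it follows that $B_jTB_j^*\preceq C_jTC_j^*$ for all $j$. The traces of the two sides have equal sums over $j$, so equality holds for every $j$. Thus $T$ is a nonzero scalar matrix, and $V$ has at least $r$ columns.

So $L$ is invertible on the compact set $\overline{\alld}(r-1)$. For small $\eta>0$, the pencil $L((1+\eta)x)$ is as required.
\end{proof}

\begin{exa}\label{x:jordan}
Let $J$ be the upper triangular $r\times r$ Jordan block with eigenvalue $2i$, so that $\imag J\succ0$. Consider the $(r+1)\times r$ pencil
$$L=\begin{pmatrix}Ix_1-J\\ e_1\tp x_2-ie_r\tp\end{pmatrix}$$
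of type $(r,1)$. If $V$ has rows $v_1,\dots,v_r$, the witness equations are $VX_1=JV$ and $v_1X_2=iv_r$. Choose $V$ close to $I$ with $v_rv_1^*>0$. Then $X_1=V^{-1}JV$ and Lemma \ref{l:solve} give a witness of size $r$ in $\mathbb{H}^2$. For a smaller witness, $\ran V$ would be a nonzero proper invariant subspace of $J$. This forces $v_1\neq0$ and $v_r=0$, which is impossible since $X_2$ is invertible.\bqed
\end{exa}

\subsection{Main theorem}

A Cayley transform lets us combine the bounds obtained on $\allh$ and on $\alld$.

\begin{thm}\label{t:size}
Fix $c\ge0$. On each of $\allh$ and $\alld$, the test size of the pencils of type $m$ with $\de-\ve=c$ is $N_0(m)$ if $c=0$, and $N_1(m)$ if $c>0$.
\end{thm}

\begin{proof}
Let $\chi(z)=p(z)/q(z)$, with affine $p$ and $q$, be the Cayley transform or its inverse. Applied to each coordinate, it is a bijection between $\allh(n)$ and $\alld(n)$. Write $A_j=B_jC_j$, where $B_j$ has $m_j$ columns, and put
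$$\widetilde L=\begin{pmatrix}A_0&B_1p(x_1)&\cdots&B_dp(x_d)\\-C_1&Iq(x_1)&&\\\vdots&&\ddots&\\-C_d&&&Iq(x_d)\end{pmatrix}.$$
This pencil has type $m$ and the same $c$, and $\ker\widetilde L(X)\cong\ker L(\chi(X))$. So the test sizes on the two domains are equal.

The upper bounds now follow from Propositions \ref{p:up1} and \ref{p:up0}. For the lower bounds we may append zero rows to a pencil. Proposition \ref{p:low0} then covers all cases except $c>0$ and $r:=N_1(m)>N_0(m)$. In that case $\sum_{j\ge2}m_j^2<r$, so $m_1^2>r^2-r$ and $m_1\ge r$. Hence Example \ref{x:jordan} applies.
\end{proof}

On the polydisk, \cite[Corollary 2.12]{Vol} bounds the test size by $d\min\{\de,\ve\}$. The exact value is as follows.

\begin{cor}\label{c:schur}
The test size on $\alld$ of the $\de\times\ve$ pencils of type $m$ is $\min\{\ve,N_0(m)\}$ if $\de=\ve$, and $\min\{\ve,N_1(m)\}$ if $\de>\ve$.
\end{cor}

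\begin{proof}
Let $r$ be the stated value. It is an upper bound by Theorems \ref{t:struct} and \ref{t:size}. If $2\le r\le N_0(m)$, take the pencil of Proposition \ref{p:low0}. If $r>N_0(m)$, then $\de>\ve$ and $m_1\ge r$ as above. In Example \ref{x:jordan}, substitute $i(1+x_j)(1-x_j)^{-1}$ for $x_j$, and multiply the rows containing $x_j$ by $1-x_j$. The result is a pencil of the same size and type whose smallest witness in the polydisk has size $r$. In both cases an identity summand and zero rows bring the size to $\de\times\ve$.
\end{proof}

\section{Stability of noncommutative polynomials}

A polynomial $f\in\px$ is {\bf stable} if it is invertible on $\allh$. We first show that invertibility on $\allh(k)$, where $k=\deg f$, forces $f$ to have a linearization of size $k$. Theorem \ref{t:struct} then leads to the classification of stable polynomials. The section ends with examples that need matrices of size $k$.

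\subsection{Hessenberg linearizations}

A square pencil $L$ of size $\de$ is a {\bf Hessenberg pencil} if its superdiagonal entries are nonzero constants and all entries above them are zero. Solving the rows in turn shows that there are a unique column $q\in\px^\de$ and a unique $h_L\in\px$ with
\begin{equation}\label{e:rec}
q_1=1,\qquad Lq=e_\de h_L.
\end{equation}
Multiply $L$ on the right by the matrix obtained from $I$ by replacing its first column with $q$. Taking determinants, we find a constant $c\ne0$ such that
\begin{equation}\label{e:det}
\det h_L(X)=c^n\det L(X)\qquad\text{for all }n\text{ and }X\in\mat{n}^d.
\end{equation}

Every $f$ of degree $k\ge1$ arises in this way, by a standard construction \cite{BR,Coh}. Define linear maps $\partial_j$ on $\px$ by $u=u(0)+\sum_jx_j\partial_ju$. Let $U$ be the span of all $\partial_{j_1}\cdots\partial_{j_t}f$ with $t\ge1$. It contains elements of each of the degrees $0,\dots,k-1$, so $\de:=\dim U\ge k$. Choose a basis $u_0=1,u_1,\dots,u_{\de-1}$ of $U$ such that every $U_{<t}=\{u\in U:\deg u<t\}$ is spanned by an initial segment, and put $u_\de=f$.

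Identify $\C^\de$ with the dual space $U^*$, and hence $\C^\de\otimes\C^n$ with the linear maps $\varphi\colon U\to\C^n$. With the convention $\varphi(f)=0$, define a pencil $L_f=A_0+\sum_jA_jx_j$ by
\begin{equation}\label{e:Lf}
\big(L_f(X)\varphi\big)_a=u_a(0)\varphi(1)+\sum_jX_j\varphi(\partial_ju_a)-\varphi(u_a),\qquad a=1,\dots,\de.
\end{equation}
We call this the row of $u_a$. Then $L_f$ is a Hessenberg pencil, and \eqref{e:rec} holds with $q=(u_0,\dots,u_{\de-1})\tp$ and $h_{L_f}=f$.

\begin{prop}\label{p:small}
If $\dim U>k$, then $f$ is singular at some point of $\allh(k)$.
\end{prop}

\begin{proof}
We find a vector $\kappa$ annihilated by the linear part of $L_f$ in some direction $\zeta\in\allh(1)$. We then obtain a singular point by moving far in that direction.

For $u\in\px$ let $u^{[t]}(y_1,\dots,y_t)$ be the $t$-linear form on $\C^d$ given by the part of $u$ of degree $t$; the word $x_{j_t}\cdots x_{j_1}$ corresponds to $(y_1)_{j_1}\cdots(y_t)_{j_t}$. Let $s$ be largest such that two of the $u_a$ have degree $s-1$. Then $2\le s\le k$. For $s\le t\le k$ let $p_t$ be the only $u_a$ of degree $t$. For $t>s$ we have $\partial_jp_t\in\C p_{t-1}+U_{<t-1}$, so there are nonzero linear forms $\ell_t$ with
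\begin{equation}\label{e:top}
p_t^{[t]}(y_1,\dots,y_t)=p_s^{[s]}(y_1,\dots,y_s)\,\ell_{s+1}(y_{s+1})\cdots\ell_t(y_t).
\end{equation}

\emph{Step 1: the vector $\kappa$.}
Choose $\zeta\in\allh(1)$ such that all $\ell_t(\zeta)$ are nonzero and $\gamma=p_s^{[s]}(\cdot,\dots,\cdot,\zeta)\ne0$. By the choice of $s$, some $u\in U_{<s}$ has a form $\beta=u^{[s-1]}$ that is not a scalar multiple of $\gamma$. Being multilinear, $\gamma$ is a squarefree polynomial, and it does not divide $\beta$. So there is $h=(h_1,\dots,h_{s-1})$ with $\gamma(h)=0\ne\beta(h)$.

Let $b\ge1$ be least such that $\gamma(h_1,\dots,h_b,\cdot,\dots,\cdot)$ vanishes identically. By \eqref{e:top}, none of the forms $p_t^{[t]}(h_1,\dots,h_{b-1},\cdot,\dots,\cdot)$ vanishes identically. Replace $h_{b+1},\dots,h_{s-1}$ by generic vectors, and choose generic $g_0,\dots,g_{k-s}\in\C^d$. Then still $\gamma(h)=0\ne\beta(h)$, and
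\begin{equation}\label{e:gen}
p_t^{[t]}(h_1,\dots,h_{b-1},g_0,g_l,\dots,g_1,h_{b+1},\dots,h_{s-1})\ne0
\end{equation}
for $1\le l\le k-s$ and $t=s-1+l$.

Put $A(\zeta)=\sum_{j>0}\zeta_jA_j$, and set $\kappa(u)=u^{[s-1]}(h)$ for $u\in U_{<s}$. The entries of $A(\zeta)\kappa$ in the rows of degree less than $s$ are zero, and so is the entry $\gamma(h)$ in the row of $p_s$. For $t>s$, the entry in the row of $p_t$ is $\ell_t(\zeta)\kappa(p_{t-1})$ plus a value of $\kappa$ on $U_{<t-1}$. Hence $\kappa$ extends to $U$ so that
$$A(\zeta)\kappa=0.$$
We have $\kappa\ne0$ because $\beta(h)\ne0$. Since the $\partial_ju_a$ span $U$, there is $j_0>0$ with $\xi:=A_{j_0}\kappa\ne0$. The first nonzero entry of $\xi$ lies in the row of $p_n$ for some $s\le n\le k$. We will construct a singular point of size $n$.

Let $\cH\subseteq U^*$ be the annihilator of $U_{<n}$, and let $\cR$ be the space of vectors supported on the rows of $p_n,\dots,p_k$. Then $\xi\in\cR$ and $A_j\cH\subseteq\cR$ for all $j\ge0$. Consider the maps $\cH\oplus\C\to\cR$ given by
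\begin{equation}\label{e:iso}
(\psi,y)\mapsto A(\zeta)\psi+y\xi\qquad\text{and}\qquad(\psi,y)\mapsto L_f(z)\psi+y\xi.
\end{equation}
The first is bijective, since it is triangular with nonzero diagonal in the coordinates $y,\psi(p_n),\dots,\psi(p_{k-1})$. So the second is bijective if $z$ is a large positive multiple of $\zeta$. Fix such a $z$.

\emph{Step 2: realizing $\kappa$ in size $n$.}
We claim that there are a lower triangular $X^0\in\allh(n)$ with constant diagonal $z$, and $v\in\C^n$, such that
\begin{equation}\label{e:real}
e_n^*u(X^0)v=\kappa(u)\qquad\text{for all }u\in U_{<n}.
\end{equation}
Take the path $o_0\to o_1\to\dots\to o_{s-1}$ with edge labels $h_1,\dots,h_{s-1}$, and put $o'_0=o_b$. For $l=1,\dots,n-s$ add a vertex $o'_l$, an edge $o'_l\to o'_{l-1}$ labeled $g_l$, and an edge $o_{b-1}\to o'_l$ labeled $w_lg_0$, where $w_l\in\C$. This graph is acyclic and has $n$ vertices. Number them so that all edges increase; then $o_0$ is first and $o_{s-1}$ is last. Let $X^0_j$ be $z_jI$ plus the lower triangular adjacency matrix weighted by the $j$th coordinates of the labels.

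Write $\tilde u=u(x+z)$. Then $e_n^*u(X^0)e_1$ is the sum, over all paths from $o_0$ to $o_{s-1}$, of the value of $\tilde u^{[t]}$ at the labels of the path, where $t$ is its length. Note that $\tilde u^{[t]}=u^{[t]}$ for $t\ge\deg u$. Apart from the original path, there is one path for each $l$. It has length $s-1+l$, and its labels are those in \eqref{e:gen} with $w_lg_0$ in place of $g_0$. Hence $e_n^*u(X^0)e_1=\kappa(u)$ on $U_{<s}$. By \eqref{e:gen}, the same equations for $u=p_s,\dots,p_{n-1}$ form a nonsingular triangular linear system in the $w_l$. Solve it, and conjugate $X^0$ by a diagonal matrix to make its off-diagonal entries small. Then $X^0\in\allh(n)$, and \eqref{e:real} holds for a multiple $v$ of $e_1$.

\emph{Step 3: perturbation.}
Define $\varphi_0\colon U\to\C^n$ by $\varphi_0(u)=u(X^0)v$ on $U_{<n}$, and $\varphi_0(p_t)=\kappa(p_t)e_n$ for $n\le t<k$. By \eqref{e:Lf} and \eqref{e:real},
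$$L_f(X^0)\varphi_0\in\cR\otimes\C^n,\qquad e_n^*\varphi_0=\kappa.$$
For $\tau>0$, $\psi_1,\dots,\psi_n\in\cH$ and $y\in\C^n$ put
$$\varphi=\varphi_0+\sum_{a<n}\psi_a\otimes e_a+\tau\psi_n\otimes e_n,\qquad
X_j=X_j^0+\tau^{-1}\zeta_je_ne_n^*+\begin{cases}ye_n^*&j=j_0,\\0&j\ne j_0.\end{cases}$$
Since $A(\zeta)\kappa=0$, we have
$$L_f(X)\varphi=L_f(X^0)\varphi+A(\zeta)\psi_n\otimes e_n+(\xi+\tau A_{j_0}\psi_n)\otimes y.$$
The right-hand side is a polynomial in $(\tau,\psi,y)$ with values in $\cR\otimes\C^n$. At $\tau=0$ it is affine in $(\psi,y)$. Its linear part is block triangular in the pairs $(\psi_a,y_a)$, and the diagonal blocks are the bijections \eqref{e:iso}. By the implicit function theorem, it has a zero $(\psi,y)$ for every small $\tau$, and this zero stays bounded as $\tau\to0$.

The leading $(n-1)\times(n-1)$ block of $\imag X_j$ is fixed and positive definite. The last diagonal entry tends to $+\infty$, and the remaining entries are bounded. Thus $X\in\allh(n)$ for small $\tau>0$. Also $\varphi\ne0$, because $e_n^*\varphi\to\kappa$. So $f(X)$ is singular by \eqref{e:det}. A direct sum with a scalar tuple has size $k$.
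\end{proof}

\subsection{Determinantal representations}

We now single out the polynomials from which all stable ones are built.

\begin{defn}
A polynomial is {\bf elementary} if it is a nonzero scalar multiple of $h_L$ for a Hessenberg pencil
\begin{equation}\label{e:diag}
L=M+\diag(\ell_1,\dots,\ell_k),
\end{equation}
where $M\in\mat{k}$, $\imag M\succeq0$, and each $\ell_a$ is a convex combination of $x_1,\dots,x_d$.
\end{defn}

By \eqref{e:rec}, such a polynomial has degree $k$, and its leading part is a multiple of $\ell_k\cdots\ell_1$.

\begin{thm}\label{t:poly}
For $f\in\px$ of degree $k\ge1$ the following are equivalent:
\begin{enumerate}
\item $f$ is stable;
\item $f$ is invertible on $\allh(k)$;
\item $f$ is a product of elementary polynomials;
\item there are $c\ne0$ and a pencil $L$ of size $k$ as in \eqref{e:diag}, not necessarily Hessenberg, with $\det f(X)=c^n\det L(X)$ for all $n$ and $X\in\mat{n}^d$.
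\end{enumerate}
\end{thm}

\begin{proof}
The implication $(3)\Rightarrow(4)$ follows from \eqref{e:det} by taking direct sums. Pencils \eqref{e:diag} are purely stable, so $(4)\Rightarrow(1)\Rightarrow(2)$. Under (2), the pencil $L_f$ has size $k$ by Proposition \ref{p:small}, and so it is stable by Theorem \ref{t:struct}. Thus $(2)\Rightarrow(1)$.

For $(1)\Rightarrow(3)$ we may assume that $f$ is irreducible, since factors of stable polynomials are stable. We know that $\dim U=k$, so $\deg u_a=a$. Hence $\sum_{j>0}A_jx_j$ is lower triangular, and its diagonal entries are nonzero linear forms.

We claim that the triangular form of $L_f$ from Theorem \ref{t:struct} has only one block. Suppose that the first block has size $k'<k$. Identify row vectors with elements of $U$. By \eqref{e:Lf}, linear combinations of the rows of $L_f$ correspond to polynomials $p\in U+\C f$ with $p(0)=0$. The combination given by $p$ has $x_j$-coefficient $\partial_jp$, and its constant coefficient is $-p$ modulo $\C f$. The first block row therefore gives a space $R$ of such $p$ and a space $U'\subseteq U$, both of dimension $k'$, with
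$$\partial_jR\subseteq U'\quad\text{for all }j,\qquad R\subseteq U'+\C f.$$
Exactly $k'$ degrees occur among the nonzero elements of $R$, and likewise for $U'$. By the first inclusion, the degrees in $R$ are those in $U'$ increased by one. By the second, the degrees in $U'$ must then be $k-k',\dots,k-1$. If $g\in U'$ has degree $k-k'$, we get $U'+\C f=\C g+R$. Since $p=\sum_jx_j\partial_jp$ for $p\in R$, induction on the degree shows that this space lies in $\px g$. So $g$ is a proper nonconstant factor of $f$, and the claim is proved.

Thus $D'L_fE'$ is purely stable for some invertible $D',E'$, and so is $DL_f$ for $D=(E'^*)^{-1}D'$. Put $A=\sum_{j>0}A_j$. The matrices $DA_j\succeq0$ have no common kernel, because a generic combination of the $A_j$ is invertible. Hence $DA\succ0$. Choose a lower triangular $E$ with $E^*DAE=I$. Then $E^*D=(AE)^{-1}$ is lower triangular too. Therefore $L=E^*DL_fE$ is a purely stable Hessenberg pencil, and $h_L$ is a nonzero scalar multiple of $f$. The coefficients of $x_1,\dots,x_d$ in $L$ are lower triangular and positive semidefinite, so they are diagonal. Their sum is $I$. Hence $f$ is elementary.
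\end{proof}

In (4) we have $f(t,\dots,t)=c\det(M+tI)$. This polynomial has degree $k$, so no smaller pencil represents $\det f$. If it is monic, then $c=1$. By (3), a stable polynomial of degree $k$ is a polynomial in at most $k$ linear forms, and its leading part is a product of linear forms.

By \cite[Theorem 3.9]{Vol}, irreducible hermitian stable polynomials are affine. A much weaker reality condition leads to the continuant polynomials of \cite{Coh}.

\begin{cor}
Let $f$ be stable and nonconstant, and let $f(t,\dots,t)$ have real coefficients. Then, up to a scalar, $f$ is a product of polynomials generated by recursions
$$p_{-1}=0,\qquad p_0=1,\qquad p_a=(\ell_a+\alpha_a)p_{a-1}-\beta_ap_{a-2},$$
where $\alpha_a\in\R$, $\beta_a>0$, and the $\ell_a$ are convex combinations of the variables.
\end{cor}

\begin{proof}
Let $M$ be the direct sum of the constant terms of the pencils defining the elementary factors of $f$. Then $\tr M$ is real and $\imag M\succeq0$, so $M$ is hermitian. Its Hessenberg summands are thus tridiagonal, and \eqref{e:rec} becomes the stated recursion after rescaling.
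\end{proof}

\subsection{Sharpness}

The following examples are perturbations of the cyclic matrix that is critical for the secant criterion \cite{AS}.

\begin{prop}\label{p:sharp}
For every $k\ge4$ there is a $k\times k$ Hessenberg pencil $L$ in two variables, with $\deg h_L=k$, that is invertible on $\mathbb{H}^2(k-1)$ but not stable.
\end{prop}

\begin{proof}
Put $\alpha=\pi/k$ and $\theta_l=(l-\frac{k+1}2)\alpha\in(-\frac\pi2,\frac\pi2)$ for $l=1,\dots,k$. Let $B,B'\in\R^{k\times2}$ have rows $b_l=(\cos\theta_l,\sin\theta_l)$ and $b_l'=(-\sin\theta_l,\cos\theta_l)$. Let $W$ be the signed cyclic shift with nonzero entries $W_{l,l+1}=1$ and $W_{k,1}=-1$. For $\eta\in\R$ put
$$M=i\big((\cos\alpha)I-W\big)+\eta(e_1e_2\tp+e_2e_1\tp).$$
The unitary $W$ has simple eigenvalues $e^{i(2p+1)\alpha}$, and $WB=(\cos\alpha)B+(\sin\alpha)B'$. Hence
$$\imag M\succeq0,\qquad\ker\imag M=\ran B,\qquad MB=-i(\sin\alpha)B'+\eta(e_1b_2+e_2b_1).$$

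If $\eta\ne0$ and $T\in\herm{2}$, then
\begin{equation}\label{e:T}
MBTB\tp\text{ has real diagonal}\iff T\text{ is scalar}.
\end{equation}
Indeed, write $T=T_1+iT_2$ with $T_1$ real symmetric and $T_2$ real antisymmetric. If the third and fourth diagonal entries are real, then $b_l'T_1b_l\tp=0$ for $l=3,4$. So $T_1$ has two eigenvectors at the angle $\alpha$, and is scalar. If the first entry is real as well, then $b_2T_2b_1\tp=0$, so $T_2=0$. The converse is clear.

Choose $\sigma$ such that all $s_l=\sigma+\tan\theta_l$ are positive, and let $\Sigma=\diag(s_1,\dots,s_k)$. Define $\Omega\in\herm{k}$ by $\Sigma\Omega+\Omega\Sigma=\imag(\Sigma MBB\tp)$. Since $b_l'b_p\tp=\cos\theta_l\cos\theta_p\,(s_p-s_l)$, for $\eta=0$ we get
$$\Omega_{lp}=\frac{\sin\alpha}2\cos\theta_l\cos\theta_p\,\frac{(s_l-s_p)^2}{s_l+s_p}
=\frac{\sin\alpha}2\cos\theta_l\cos\theta_p\Big(s_l+s_p-\frac{4s_ls_p}{s_l+s_p}\Big).$$
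The terms $s_l+s_p$ contribute nothing on $\ker B\tp$, and the Cauchy matrix $\big(1/(s_l+s_p)\big)$ is positive definite. So $\Omega$ is negative definite on $\ker B\tp$. Fix a small $\eta\ne0$ for which this remains true. For $\tau>0$ put
$$L_\tau=M-i\tau I+\Sigma^{-1}x_1+\Sigma x_2.$$
This is a Hessenberg pencil, and $\deg h_{L_\tau}=k$.

Suppose that $L_\tau$ is stable. By \eqref{e:cert} there is $D\ne0$ such that $D\Sigma^{-1}$, $D\Sigma$ and $\imag(D(M-i\tau I))$ are positive semidefinite. Then $D\Sigma^{-1}$ commutes with $\Sigma^2$, so $D$ is diagonal and nonnegative. But \eqref{e:T} gives $\imag\tr\big(D(M-i\tau I)BB\tp\big)=-\tau\tr D<0$, a contradiction. Thus no $L_\tau$ is stable.

Now suppose that $L_\tau$ has a witness $(X,V)$ of size $k-1$ in $\mathbb{H}^2$ for a sequence $\tau\to0$. Put $S_0=VV^*$ and $S_j=VX_jV^*$, normalized by $\tr S_0=1$, and take a unit vector $u$ with $V^*u=0$. We may assume that $S_0$ and $u$ converge. We have
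\begin{equation}\label{e:S}
(M-i\tau I)S_0+\Sigma^{-1}S_1+\Sigma S_2=0.
\end{equation}
The imaginary part of the trace gives
$$\tr\big((\imag M)S_0\big)+\tr(\Sigma^{-1}\imag S_1)+\tr(\Sigma\imag S_2)=\tau.$$
All three terms are nonnegative. Hence $\imag S_1,\imag S_2\to0$, and $S_0\to BTB\tp$ for some nonzero $T\succeq0$. The diagonal of \eqref{e:S} and \eqref{e:T} show that $T=cI$ with $c>0$. In particular, the limit of $u$ lies in $\ker B\tp$.

Put $Z=\real S_2$ and $K=\frac1{2i}[\Sigma,Z]$. Multiplying \eqref{e:S} on the left by $\Sigma$ and taking imaginary parts, we obtain
$$\Sigma K+K\Sigma=\tfrac1{2i}[\Sigma^2,Z]\to-c\imag(\Sigma MBB\tp).$$
Thus $K\to-c\,\Omega$. But $Zu=0$ implies $u^*Ku=0$, which contradicts the definiteness of $\Omega$ on $\ker B\tp$. So $L=L_\tau$ is as required for all small $\tau$.
\end{proof}

\begin{cor}\label{c:sharp}
Let $d\ge2$. On $\allh$, the test size of the polynomials of degree $k$ is $k$ for every $k\ne3$. The test size of the $\de\times\ve$ pencils is $\min\{\de,\ve\}$ whenever $(\de,\ve)\ne(2,2),(3,3)$.
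\end{cor}

\begin{proof}
Theorems \ref{t:poly} and \ref{t:struct} give the upper bounds. Example \ref{x:jordan}, with zero rows appended, covers non-square pencils. Proposition \ref{p:sharp} and \eqref{e:det} cover square pencils of size at least $4$ and polynomials of degree at least $4$. Finally, $1+x_1x_2-x_2x_1$ equals $1$ on scalars, and it is not stable by Proposition \ref{p:small}.
\end{proof}

\section{Applications}\label{s:app}

We close with a consequence for robust control. Let $d\ge2$, $\de=m_1+\dots+m_d$ and $A\in\mat{\de}$. The pencil
\begin{equation}\label{e:roe}
I-A\Big(\bigoplus_jI_{m_j}x_j\Big)
\end{equation}
describes a Roesser model with state matrix $A$ \cite[Section 4]{Vol}. It also describes a feedback loop with $d$ repeated scalar uncertainties. Let $\mu_n(A)$ be the maximal spectral radius of $(A\otimes I)\bigoplus_j(I_{m_j}\otimes X_j)$ over $n\times n$ contractions $X_j$. Then $\mu_1(A)$ is the structured singular value \cite{Doy}. Every $\mu_n(A)$ is bounded by
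$$\widehat\mu(A)=\inf\Big\{\|DAD^{-1}\|:D\in\bigoplus_j\GL_{m_j}(\C)\Big\},$$
which can be computed by semidefinite programming.

The lifting theorem \cite{BFKT,BGtH} says that $\mu_n=\widehat\mu$ for large $n$. We recall the reason. If $\widehat\mu(A)\ge1$, then no block diagonal $P\succ0$ satisfies $A^*PA\prec P$. By separation, there is a nonzero $S=VV^*$ such that the diagonal blocks of $ASA^*-S$ are positive semidefinite. Douglas' lemma then gives $\mu_\de(A)\ge1$, and so $\mu_\de=\widehat\mu$ by homogeneity. Theorem \ref{t:size} identifies the least size that works.

\begin{cor}
The equality $\mu_n(A)=\widehat\mu(A)$ holds for all $A$ if and only if $n\ge N_0(m)$.
\end{cor}

\begin{proof}
By homogeneity, the equality holds for all $A$ exactly when $n$ is at least the test size of the pencils \eqref{e:roe} on $\alld$. These pencils have type $m$. Conversely, a monic pencil $I-\sum_jB_jC_jx_j$, where $B_j$ has $m_j$ columns, has the same determinants as \eqref{e:roe} with $A=(C_jB_l)_{j,l}$. So this test size is $N_0(m)$ by Theorem \ref{t:size}.
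\end{proof}

Suppose that $S$ of the $m_j$ exceed $1$ and $F$ of them equal $1$. By \eqref{e:phi} with $r=2$, we have $N_0(m)=1$ if and only if $2S+F\le3$. Thus the case $n=1$ is the rule of \cite{PD} for these block structures. Beyond that rule, $d$ non-repeated uncertainties need matrices of size exactly $\lfloor\sqrt d\rfloor$. For a two-dimensional Roesser model with $m_2=2$, matrices of size $4$ suffice however large $m_1$ is.

\end{document}
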